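# Short proofs of Schauder estimates for non-local Feller generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kühn showed that Hölder estimates for Feller semigroups can be localized, and deduced Schauder estimates of variable order for the Poisson equation $A_ef=g$. We prove her main theorem by a telescoping sum, using only Dynkin's formula and the localization of martingale problems. Neither a product rule nor a priori regularity of $f$ is needed. We also give short proofs, in stronger form, of her results for Hölder continuous $g$ and for the fractional Laplacian of variable order.

## 1. Introduction

Let $(X_t)_{t\ge0}$ be a Feller process in $\mathbb R^d$ with extended generator $A_e$, and let $f$ be a bounded solution to $A_ef=g$. Suppose that, near a point $x$, the process behaves like a second Feller process whose semigroup is smoothing:
$$\|T_tu\|_{\mathcal C_b^\kappa}\le Mt^{-\beta}\|u\|_\infty,\qquad t\in(0,1),$$
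with $\beta<1$. Two questions arise.

- If $g$ is bounded, is $f$ of class $\mathcal C^\kappa$ near $x$?
- If $g$ is Hölder continuous, how much more regular is $f$?

The main theorem of Kühn [12, Theorem 3.2] answers the first question, given some a priori regularity of $f$. The second is answered in [12, Theorem 3.5]. The principal example is $-(-\Delta)^{\alpha(\cdot)/2}$, treated in [12, Theorem 4.1, Corollary 4.3]. We reprove all four statements. Our numbering for [12] follows the arXiv version.

The proofs in [12] multiply $f$ by a cut-off function $\chi$ and apply the generator to $\chi f$. Most of the work goes into the resulting carré du champ term $\Gamma(f,\chi)$. It requires moment estimates, a small-time limit theorem for the stopped process and a long series of Hölder estimates, and it is the reason for the a priori assumption. The later paper [13] treats Lévy operators by the same cut-off, together with weighted norms and a balance condition. The variable-order example in [12] relies, in addition, on the heat kernel construction of the monograph [11].

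We never form $\chi f$. For bounded $g$, we keep $f$ on a slowly shrinking ball and let the semigroup replace its values outside. The errors are summable in $\mathcal C_b^\kappa$, and this is the whole proof. For Hölder continuous $g$, we remove the large jumps and solve one linear equation by contraction. For the fractional Laplacian of variable order, we invert the generator by one Neumann series.

Several ideas are borrowed. The comparison process, the identification of stopped laws and the final iteration of Hölder exponents come from [12]. Dyadic telescoping is classical in semigroup theory [5], and shrinking balls are familiar from De Giorgi's iteration. Our treatment of large jumps is a form of the constructions of Ikeda and Watanabe [10] and Meyer [14]. Balancing a smooth approximation against a small error is the method of [6, 2]. Section 6 is a version of Levi's parametrix method. Resolvents with frozen coefficients were used for martingale problems in [3, 4, 15], and inequality (6.2) is standard for spaces of variable smoothness [8].

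Section 2 fixes the notation. The results are stated in Sections 3 and 4 and proved in Sections 5 and 6.

## 2. Basic definitions and notation

We write $B(x,r)$ for open balls and $c$ for constants which depend only on $d$.

*Function spaces.* Put $\Delta_hu(x)=u(x+h)-u(x)$. For a bounded function $s:\mathbb R^d\to[0,\infty)$, let $k$ be the least integer with $k>\sup s$. The Hölder–Zygmund space $\mathcal C_b^{s(\cdot)}$ consists of the continuous functions with
$$\|u\|_{s(\cdot)}:=\|u\|_\infty+\sup_{x\in\mathbb R^d}\sup_{0<|h|\le1}\frac{|\Delta_h^ku(x)|}{|h|^{s(x)}}<\infty .$$
For constant $s$ we write $\mathcal C_b^s$ and $\|u\|_s$. For $\mu\in[0,1)$ the space $\mathcal C_b^\mu$ is a Banach algebra, and $\|u\|_0\le3\|u\|_\infty$ for continuous $u$.

If $0\le s\le s'$ and $k>s$ is an integer, then
$$\|\Delta_h^ku\|_\infty\le C|h|^s\|u\|_{s'},\qquad |h|\le1. \tag{2.1}$$
Here $C$ depends only on $k$, an upper bound for $s'$ and a positive lower bound for $k-s$. For $k>s'$ this is immediate. Otherwise it follows from Marchaud's inequality [7, Chapter 2, §8]: the moduli $\omega_k(r)=\sup_{|h|\le r}\|\Delta_h^ku\|_\infty$ satisfy
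$$\omega_k(r)\le C_{k,l}\,r^k\Big(\|u\|_\infty+\int_r^1\omega_l(t)t^{-k-1}\,dt\Big),\qquad k<l,\ r\le1 .$$

*Feller processes.* As in [12], processes are $\mathbb R^d$-valued with càdlàg paths. Let $P_t$ be the semigroup of $X$ and $R_p=\int_0^\infty e^{-pt}P_t\,dt$ its resolvent. For a bounded Borel function $f$, the equation $A_ef=g$ means that $R_p|g|$ is bounded and $f=R_p(pf-g)$ for all $p>0$. The Favard space is
$$F_1=\Big\{f\in\mathcal B_b(\mathbb R^d):\ \sup_{0<t<1}t^{-1}\|P_tf-f\|_\infty<\infty\Big\}.$$
It contains the domain of the strong generator. By Airault and Föllmer [1], every $f\in F_1$ satisfies $A_ef=g$ for some bounded $g$. This function is unique up to a set of potential zero, and we choose a version with the least supremum norm.

The strong Markov property gives Dynkin's formula: if $u=R_pv$ and $\tau$ is a stopping time, then
$$u(z)=\mathbb E^z\Big[e^{-p\tau}u(X_\tau)+\int_0^\tau e^{-pt}v(X_t)\,dt\Big]. \tag{2.2}$$
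If $A_ef=g$ and $\tau$ is bounded, letting $p\to0$ yields $\mathbb E^zf(X_\tau)-f(z)=\mathbb E^z\int_0^\tau g(X_t)\,dt$.

We say that $X$ has symbol $q$, with characteristics $(b,Q,\nu)$, if $A_eu=Au:=-q(\cdot,D)u$ for $u\in C_c^\infty$, where
$$Au(z)=b(z)\cdot\nabla u(z)+\tfrac12\operatorname{tr}\big(Q(z)\nabla^2u(z)\big)+\int\big(u(z+y)-u(z)-y\cdot\nabla u(z)1_{|y|<1}\big)\,\nu(z,dy).$$
The coefficients are *bounded* if
$$K:=\sup_z\Big(|b(z)|+|Q(z)|+\int\min\{1,|y|^2\}\,\nu(z,dy)\Big)<\infty .$$
In that case
$$\|Au\|_\infty\le cK\|u\|_{C_b^2}\quad\text{and}\quad u=R_p(p-A)u,\qquad u\in C_b^\infty. \tag{2.3}$$
The bound is Taylor's formula. The identity extends from $C_c^\infty$ to $C_b^\infty$ by truncation and bounded convergence.

Finally, we use the following textbook result [9, Theorem 4.6.1].

*Localization.* Suppose that $L$ maps $C_c^\infty$ into $\mathcal B_b$ and that the $(L,C_c^\infty)$-martingale problem is well posed. Let $U$ be open. Then, for each starting point, the martingale problem stopped at $\sigma=\inf\{t: Y_t\notin U\text{ or }Y_{t-}\notin U\}$ has a unique solution in law.

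## 3. Main results

Throughout this section, $X$ is a Feller process with a symbol, whose coefficients may be unbounded.

**3.1 Theorem.** *Let $x\in\mathbb R^d$ and $\delta\in(0,1)$. Let $Y$ be a Feller process with generator $L$ and semigroup $(T_t)_{t\ge0}$ such that:*

- **(C1)** *$Y$ has a symbol with bounded coefficients, with bound $K$, which equals the symbol of $X$ at all points of $B(x,4\delta)$.*
- **(C2)** *The $(L,C_c^\infty)$-martingale problem is well posed.*
- **(C3)** *There are $M>0$, $\kappa\in[0,2]$ and $\beta\in(0,1)$ with $\|T_tu\|_\kappa\le Mt^{-\beta}\|u\|_\infty$ for all $u\in\mathcal B_b$ and $t\in(0,1)$.*

*Then every $f\in F_1$ agrees on $B(x,2\delta)$ with a function $v\in\mathcal C_b^\kappa$ satisfying*
$$\|v\|_\kappa\le C(\|f\|_\infty+\|A_ef\|_\infty),\qquad C=cM(1+K\delta^{-2})\sum_{n\ge1}n^42^{-(1-\beta)n}. \tag{3.1}$$
*Moreover,*
$$|\Delta_h^2f(x)|\le2C|h|^\kappa(\|f\|_\infty+\|A_ef\|_\infty),\qquad 0<|h|<\delta. \tag{3.2}$$

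**3.2 Remark.** Theorem 3.1 contains [12, Theorem 3.2], including the continuous dependence of the constant on $M$, $\beta$ and $K$. That theorem also assumes $Q=0$, as well as $f\in\mathcal C_b^\varrho$ near $x$ and a finite moment of order $1+\varrho$ for the small jumps. Its estimate has the local $\mathcal C_b^\varrho$-norm of $f$ as an extra term. Applying Theorem 3.1 at each point of an open set gives [12, Corollary 3.4].

Our second result concerns Hölder continuous right-hand sides.

**3.3 Theorem.** *Let $\delta\in(0,1)$, $\theta\in(0,1]$ and $\Lambda>0$. For each $x\in\mathbb R^d$, let $Y^{(x)}$ satisfy (C1)–(C3) with constants $K(x),M(x),\kappa(x),\beta(x)$. Denote its semigroup by $T_t^{(x)}$ and its jump kernel by $\nu^{(x)}$. Assume:*

- **(H1)** *$\sup_x(K(x)+M(x))<\infty$, $\ \sup_x\beta(x)<1$ and $\kappa_0:=\inf_x\kappa(x)>0$.*
- **(H2)** *$\|T_t^{(x)}u\|_{\kappa(x)+\mu}\le M(x)t^{-\beta(x)}\|u\|_\mu$ for all $\mu\in[0,\Lambda]$, $u\in\mathcal C_b^\mu$ and $t\in(0,1)$.*
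- **(H3)** *For every $\eta\in(0,1)$ there is $C_\eta$ such that, for all $x,z,h$ and $u\in\mathcal B_b$,*
$$\Big|\int_{|y|>\eta}u(y)\,\big(\nu^{(x)}(z+h,dy)-\nu^{(x)}(z,dy)\big)\Big|\le C_\eta|h|^\theta\|u\|_\infty .$$

*Let $\lambda\in[0,\Lambda]$, $\varepsilon>0$ and $0\le s(\cdot)\le\kappa(\cdot)+\min\{\theta,\lambda\}-\varepsilon$. Then every $f\in F_1$ with $A_ef\in\mathcal C_b^\lambda$ belongs to $\mathcal C_b^{s(\cdot)}$, and*
$$\|f\|_{s(\cdot)}\le C(\|f\|_\infty+\|A_ef\|_\lambda)$$
*with $C$ independent of $f$.*

**3.4 Remark.** Theorem 3.3 contains [12, Theorem 3.5]. Indeed, conditions (S1), (S4) and (S5) of that theorem imply (H1), and (S3) is (H2). If $u$ vanishes for $|y|\le\eta$, then $|u(y)|\le\eta^{-3}\|u\|_\infty\min\{|y|^a,1\}$ for every $a\in(0,3)$. Hence (S2) with $r=1/2$ gives (H3) for small $h$. For the remaining $h$, (H3) follows from $\nu^{(x)}(z,\{|y|>\eta\})\le K(x)\eta^{-2}$.

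The exponent in [12] is $\kappa(\cdot)+\min\{\theta,\lambda,\sigma\}-\varepsilon$, with $\varepsilon<\kappa_0$ and with $\sigma>0$ determined by the a priori regularity of $f$. It is an admissible choice of $s(\cdot)$.

## 4. Isotropic stable-like processes

For the fractional Laplacian of variable order, no semigroup estimates need to be assumed.

**4.1 Theorem.** *Let $X$ be a Feller process with symbol $|\xi|^{\alpha(x)}$, where $\alpha\in\mathcal C_b^\gamma$ for some $\gamma\in(0,1)$ and $0<\alpha_L\le\alpha(\cdot)\le\alpha_U<2$.*

1. *If $0\le s(\cdot)\le\alpha(\cdot)$, then $F_1\subseteq\mathcal C_b^{s(\cdot)}$ and $\|f\|_{s(\cdot)}\le C(\|f\|_\infty+\|A_ef\|_\infty)$ for $f\in F_1$.*
2. *If $\lambda\in[0,\gamma)$ and $0\le s(\cdot)\le\alpha(\cdot)+\lambda$, then $\|f\|_{s(\cdot)}\le C(\|f\|_\infty+\|A_ef\|_\lambda)$ for all $f\in F_1$ with $A_ef\in\mathcal C_b^\lambda$.*

*The constants do not depend on $f$.*

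**4.2 Remark.** Part 1 with $s=\alpha-\varepsilon$ is [12, Theorem 4.1]. If $A_ef\in\mathcal C_b^{\lambda'}$ and $m=\min\{\lambda',\gamma\}$, then part 2 with $\lambda=\max\{m-\varepsilon,0\}$ and $s=\alpha+m-\varepsilon$ gives [12, Corollary 4.3]. The endpoints $s=\alpha$ and $s=\alpha+\lambda$ are not covered in [12].

## 5. Proofs of the results from Section 3

Write $g=A_ef$. The probabilistic input is collected in one lemma.

**5.1 Lemma.** *Assume (C1) and (C2). Let $r\in(0,1]$ and $\overline{B(z,r)}\subseteq B(x,4\delta)$, and put $\tau=\inf\{t:|Y_t-z|\ge r\}$. For $f\in F_1$ and $t,p>0$,*
$$\mathbb P^z(\tau\le t)\le cKr^{-2}t,\qquad \mathbb E^ze^{-p\tau}\le cKr^{-2}p^{-1}, \tag{5.1}$$
$$|\mathbb E^zf(Y_{t\wedge\tau})-f(z)|\le t\|g\|_\infty, \tag{5.2}$$
$$f(z)=\mathbb E^z\Big[e^{-p\tau}f(Y_\tau)+\int_0^\tau e^{-pt}(pf-g)(Y_t)\,dt\Big]. \tag{5.3}$$

*Proof.* Choose $\varphi\in C_c^\infty(B(z,r))$ with $0\le\varphi\le1$, $\varphi(z)=1$ and $\|\varphi\|_{C_b^2}\le cr^{-2}$. By Dynkin's formula and (2.3),
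$$\mathbb P^z(\tau\le t)\le1-\mathbb E^z\varphi(Y_{t\wedge\tau})\le cKr^{-2}t.$$
Integration against $pe^{-pt}\,dt$ gives the second bound in (5.1).

By (C1), the stopped processes $X$ and $Y$ both solve the stopped martingale problem for $L$ in $U=B(x,4\delta)$. By localization they have the same law. Since $\tau\le\sigma$, (5.2) and (5.3) follow from Dynkin's formula for $X$. ∎

**Proof of Theorem 3.1.** Suppose that $u$ is Borel, $\|u\|_\infty\le\|f\|_\infty$, and $u=f$ on a ball $B(z,r)$ as in Lemma 5.1. Then $u(Y_t)=f(Y_{t\wedge\tau})$ on $\{\tau>t\}$, so (5.1) and (5.2) give
$$|T_tu(z)-f(z)|\le t\big(\|g\|_\infty+2cKr^{-2}\|f\|_\infty\big). \tag{5.4}$$

Put $t_n=2^{-n}$ and $B_n=B(x,2\delta+\delta/n)$. Define $u_1=f$ and, for $n\ge2$,
$$u_n=\begin{cases}f&\text{on }B_n,\\ T_{t_n}u_{n-1}&\text{outside }B_n.\end{cases}$$
By induction, $\|u_n\|_\infty\le\|f\|_\infty$. The function $u_n-T_{t_n}u_{n-1}$ vanishes outside $B_n$. For $z\in B_n$ we have $B(z,\delta/n^2)\subseteq B_{n-1}$, and $u_{n-1}=f$ there. Hence, by (5.4),
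$$\|u_n-T_{t_n}u_{n-1}\|_\infty\le t_n\big(\|g\|_\infty+2cK\delta^{-2}n^4\|f\|_\infty\big).$$

Set $v_n=T_{t_n}u_n$. Since $t_{n-1}=2t_n$,
$$v_n-v_{n-1}=T_{t_n}\big(u_n-T_{t_n}u_{n-1}\big).$$
Thus (C3) yields $\|v_1\|_\kappa\le2^\beta M\|f\|_\infty$ and
$$\|v_n-v_{n-1}\|_\kappa\le M2^{-(1-\beta)n}\big(\|g\|_\infty+2cK\delta^{-2}n^4\|f\|_\infty\big).$$
So $v_n$ converges in $\mathcal C_b^\kappa$ to a function $v$ satisfying (3.1). For $z\in B(x,2\delta)$, (5.4) with $u=u_n$ and $r=\delta/n$ gives $v_n(z)-f(z)=O(n^22^{-n})$. Therefore $v=f$ on $B(x,2\delta)$.

If $\kappa<2$, the norm $\|\cdot\|_\kappa$ is defined by first or second differences, and (3.2) follows. It remains to note that $\kappa=2$ cannot occur. Take $u(z)=\cos(\xi\cdot z)$ with $|\xi|\ge\pi$, and $h=\pi\xi/|\xi|^2$. Then $|\Delta_h^ku(0)|=2^k$. By (2.3), $\|T_tu-u\|_\infty\le1/2$ for $t=(2+2cK)^{-1}|\xi|^{-2}$. Hence (C3) gives $1\le|\Delta_h^kT_tu(0)|\le Mt^{-\beta}|h|^\kappa$. Letting $|\xi|\to\infty$ shows that $\kappa\le2\beta<2$. ∎

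Theorem 3.3 follows by iterating the next lemma.

**5.2 Lemma.** *Assume the hypotheses of Theorem 3.3. Let $\mu\in[0,1)$ with $\mu\le\min\{\theta,\Lambda\}$, and let $0\le s(\cdot)\le\kappa(\cdot)+\mu-\varepsilon$ for some $\varepsilon>0$. If $f\in F_1$ and $f,g\in\mathcal C_b^\mu$, then*
$$\|f\|_{s(\cdot)}\le C\mathcal N,\qquad\mathcal N:=\|f\|_\mu+\|g\|_\mu .$$

*Proof.* Let $k$ be the least integer above $\sup s$. Decreasing $\varepsilon$, we may assume that $\sup s+\varepsilon<k$. Choose an integer $N$ with $\varepsilon(N-1)\ge3$, and put $\eta=\delta/N$. Fix $x$ and omit it from the notation. In this proof, $R_p$ is the resolvent of $Y=Y^{(x)}$, and $K,M,\beta$ denote the suprema in (H1). No constant depends on $x$, $p$ or $f$. Define
$$Ju(z)=\int_{|y|>\eta}u(z+y)\,\nu(z,dy).$$
Then $\|Ju\|_\infty\le K\eta^{-2}\|u\|_\infty$. By (H3), $J$ preserves continuity and
$$\|\Delta_hJu\|_\infty\le K\eta^{-2}\|\Delta_hu\|_\infty+C_\eta|h|^\theta\|u\|_\infty .$$
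So $J$ is bounded on $\mathcal C_b^\mu$.

**Step 1:** *There is $p_0\ge1$ such that, for $p\ge p_0$, the equation*
$$v=R_p\big(pf-g+J(f-v)\big) \tag{5.5}$$
*has a solution with $\|v\|_{\kappa+\mu}\le Cp\mathcal N$.*

By (2.1), $\|\cdot\|_\mu\le C\|\cdot\|_{\kappa+\mu}$, so (H2) bounds $T_{1/2}$ on $\mathcal C_b^\mu$. The semigroup property then gives $\|T_tu\|_{\kappa+\mu}\le Ce^{\omega t}t^{-\beta}\|u\|_\mu$ for all $t>0$ and some constant $\omega$. Integrating, we get
$$\|R_pu\|_{\kappa+\mu}\le C(p-\omega)^{\beta-1}\|u\|_\mu,\qquad p>\omega. \tag{5.6}$$
For large $p$, the operator $R_pJ$ thus has norm at most $1/2$ on $\mathcal C_b^\mu$. Hence (5.5) has a solution with $\|v\|_\mu\le Cp\mathcal N$. Applying (5.6) to (5.5) proves the claim.

**Step 2:** *The remainder $w=f-v$ satisfies $|w|\le Cp^{1-N}\mathcal N$ on $B(x,\delta)$.*

Let $z\in B(x,3\delta)$, and let $\tau$ be the exit time of $Y$ from $B(z,\eta)$. Subtract Dynkin's formula (2.2) for $v$ from (5.3). This gives $w(z)=\ell(w)$, where
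$$\ell(u):=\mathbb E^z\Big[e^{-p\tau}u(Y_\tau)-\int_0^\tau e^{-pt}Ju(Y_t)\,dt\Big].$$
The functional $\ell$ is a signed measure, and its total variation is at most $C/p$ by (5.1).

Let $u\in C_c^\infty$ be supported outside $\overline{B(z,2\eta)}$. On $B(z,\eta)$ we have $u=0$ and $Lu=Ju$. So (2.2), applied to $u=R_p(pu-Lu)$, reads $0=\ell(u)$. Therefore $\ell$ is carried by $\overline{B(z,2\eta)}$, and
$$|w(z)|\le\frac Cp\sup_{\overline{B(z,2\eta)}}|w|,\qquad z\in B(x,3\delta).$$
Since $\delta+2N\eta=3\delta$, we can iterate this $N$ times, starting from $B(x,\delta)$. As $\|w\|_\infty\le Cp\mathcal N$, the claim follows.

**Conclusion.** For $0<k|h|<\delta$, the two steps and (2.1) give
$$|\Delta_h^kf(x)|\le|\Delta_h^kv(x)|+|\Delta_h^kw(x)|\le C\mathcal N\big(p|h|^{s(x)+\varepsilon}+p^{1-N}\big).$$
Take $p=p_0|h|^{-\varepsilon}$. Since $s(x)<3\le\varepsilon(N-1)$, the right-hand side is at most $C\mathcal N|h|^{s(x)}$. For $k|h|\ge\delta$, use $|\Delta_h^kf(x)|\le2^k\|f\|_\infty$. ∎

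**Proof of Theorem 3.3.** By Theorem 3.1, $f$ is continuous, so $\|f\|_0\le3\|f\|_\infty$. Put
$$\mu_*=\max\{0,\min\{\theta,\lambda\}-\varepsilon/2\}<1,\qquad\mu_i=\min\{i\kappa_0/2,\mu_*\}.$$
Since $\mu_{i+1}\le\kappa(\cdot)+\mu_i-\kappa_0/2$, Lemma 5.2 and (2.1) give $\|f\|_{\mu_{i+1}}\le C(\|f\|_{\mu_i}+\|g\|_\lambda)$. After finitely many steps,
$$\|f\|_{\mu_*}\le C(\|f\|_\infty+\|g\|_\lambda).$$
As $s(\cdot)\le\kappa(\cdot)+\mu_*-\varepsilon/2$, one more application of the lemma finishes the proof. ∎

## 6. Proof of the estimates for stable-like processes

Put $I=[\alpha_L,\alpha_U]$. For $u\in C_b^\infty$ we have $Au(x)=-(-\Delta)^{\alpha(x)/2}u(x)$, where
$$(-\Delta)^{a/2}u(x)=c_{d,a}\int\big(2u(x)-u(x+y)-u(x-y)\big)\frac{dy}{|y|^{d+a}} \tag{6.1}$$
and $c_{d,a}$ is smooth in $a\in(0,2)$. Below, $p\ge1$, and constants do not depend on $p$, $j$, $x$, $y$ or $u$.

Choose an even $\varphi\in C_c^\infty$ with $1_{B(0,1)}\le\varphi\le1_{B(0,2)}$, and set $\psi(\xi)=\varphi(\xi)-\varphi(2\xi)$. Let $\Phi_n$ be the inverse Fourier transform of $\varphi(2^{-n}\cdot)$. For $j\ge1$, $a\in I$ and $b\in[0,2]$, define the real kernels
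$$H_j(a,b,y)=(2\pi)^{-d}\int e^{iy\cdot\xi}\,\psi(2^{-j}\xi)\frac{|\xi|^b}{p+|\xi|^a}\,d\xi .$$

Put $m_j(y)=2^{jd}(1+2^j|y|)^{-d-1}$, so that $\int|y|^tm_j(y)\,dy=C_t2^{-jt}$ for $t\in[0,1)$. Let
$$\omega(y)=\sup_x|\alpha(x)-\alpha(x-y)|\le\min\{2,C|y|^\gamma\}.$$
Since $|y|^{-\omega(y)}$ is bounded,
$$2^{j\omega(y)}=(2^j|y|)^{\omega(y)}|y|^{-\omega(y)}\le C(1+2^j|y|)^2. \tag{6.2}$$

**6.1 Lemma.** *For $i+l\le2$ and $n\ge0$,*
$$|\partial_a^i\partial_b^l\nabla_y^nH_j(a,b,y)|\le C_n\,j^{i+l}\,\frac{2^{j(n+b-\omega(y))}}{p+2^{ja}}\,m_j(y).$$

*Proof.* Substitute $\xi=2^j\zeta$. With $\vartheta=2^{ja}/(p+2^{ja})\in[0,1]$, the symbol becomes
$$\frac{2^{jb}}{p+2^{ja}}\cdot\frac{\psi(\zeta)|\zeta|^b}{1-\vartheta+\vartheta|\zeta|^a}.$$
The second factor is supported in $\{1/2\le|\zeta|\le2\}$, and each of its $\zeta$-derivatives is bounded uniformly in $a,b,\vartheta$.

Applying $\partial_a^i\partial_b^l$ multiplies the symbol by $(\log|2^j\zeta|)^{i+l}$ and by a fixed polynomial in $\vartheta|\zeta|^a/(1-\vartheta+\vartheta|\zeta|^a)$. On the annulus, this product and its $\zeta$-derivatives are $O(j^{i+l})$. Each $y$-derivative contributes a component of $2^j\zeta$, up to the imaginary unit. Integration by parts in $\zeta$ now gives the decay factor $2^{jd}(1+2^j|y|)^{-d-3}$. By (6.2), this is at most $C2^{-j\omega(y)}m_j(y)$. ∎

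**6.2 Proposition.** *Let $\mu\in[0,\gamma)$ and $0\le s(\cdot)\le\alpha(\cdot)+\mu$. For large $p$, the resolvent of $X$ satisfies $\|R_pu\|_{s(\cdot)}\le C\|u\|_\mu$ for all $u\in\mathcal C_b^\mu$.*

*Proof.* Define $G_0u=p^{-1}\Phi_0*u$ and
$$G_ju(x)=\int H_j(\alpha(z),0,x-z)\,u(z)\,dz,\qquad j\ge1 .$$
All these functions belong to $C_b^\infty$.

**Step 1:** *The series $Gu=\sum_{j\ge0}G_ju$ converges uniformly, and $\|Gu\|_{s(\cdot)}\le C\|u\|_\mu$.*

For $j\ge1$ we have $\int\nabla^nH_j(a,0,y)\,dy=0$, because $\psi$ vanishes near $0$. Hence
$$\nabla^nG_ju(x)=\int\big[\nabla^nH_j(\alpha(x-y),0,y)\,u(x-y)-\nabla^nH_j(\alpha(x),0,y)\,u(x)\big]\,dy .$$
Any $a$ between $\alpha(x)$ and $\alpha(x-y)$ satisfies $2^{-j\omega(y)}/(p+2^{ja})\le2^{-j\alpha(x)}$. So Lemma 6.1 gives, for $n\le3$,
$$|\nabla^nG_ju(x)|\le C2^{j(n-\alpha(x))}\|u\|_\mu\int\big(|y|^\mu+j|y|^\gamma\big)m_j(y)\,dy\le C2^{j(n-\alpha(x)-\mu)}\|u\|_\mu .$$
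The final bound is trivially true for $j=0$. The case $n=0$ gives uniform convergence.

Let $k\le3$ be the least integer above $\sup s$, and fix $s_*\in(\sup s,k)$. For $0<|h|\le1$ put
$$t=\min\Big\{s_*,\ \mu+\inf_{|z-x|\le k|h|}\alpha(z)\Big\}.$$
Then $t$ stays in a compact subset of $(0,k)$, and $t\ge s(x)-C|h|^\gamma$. The bounds for $n=0$ and $n=k$ give
$$|\Delta_h^kGu(x)|\le C\|u\|_\mu\sum_{j\ge0}\min\{1,2^j|h|\}^k\,2^{-jt}\le C|h|^t\|u\|_\mu\le C|h|^{s(x)}\|u\|_\mu .$$

**Step 2:** *There are operators $E_j$ on $\mathcal C_b^\mu$ with $\sum_{j\ge0}\|E_j\|\to0$ as $p\to\infty$ and*
$$(p-A)\sum_{j=0}^nG_ju=\Phi_n*u+\sum_{j=0}^nE_ju. \tag{6.3}$$

For $b\in I$, the definition of $H_j$ shows that
$$(-\Delta)^{b/2}H_j(a,0,\cdot)=H_j(a,b,\cdot),\qquad pH_j(a,0,\cdot)+H_j(a,a,\cdot)=\Phi_j-\Phi_{j-1}.$$
By (6.1) and Fubini's theorem, (6.3) therefore holds with $E_0u=-p^{-1}A(\Phi_0*u)$ and
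$$E_ju(x)=\int e_{j,y}(x)\,u(x-y)\,dy,\qquad j\ge1,$$
where
$$e_{j,y}(x)=H_j(\alpha(x-y),\alpha(x),y)-H_j(\alpha(x-y),\alpha(x-y),y).$$
By (6.1), the function $(a,x)\mapsto(-\Delta)^{a/2}(\Phi_0*u)(x)$ and its first derivatives are bounded by $C\|u\|_\infty$ on $I\times\mathbb R^d$. Thus $\|E_0\|\le C/p$.

For $j\ge1$, put $D_y=\alpha-\alpha(\cdot-y)$. Since $|\Delta_hD_y|\le C\min\{|h|,|y|\}^\gamma$ and $|D_y|\le\omega(y)$, we have $\|D_y\|_\mu\le C|y|^{\gamma-\mu}$. Write
$$e_{j,y}(x)=D_y(x)\int_0^1\partial_bH_j\big(\alpha(x-y),\,\alpha(x-y)+rD_y(x),\,y\big)\,dr .$$
The first two arguments are $\gamma$-Hölder functions of $x$, uniformly in $y$ and $r$. They take values in the convex set $\{(a,b)\in I^2:|a-b|\le\omega(y)\}$. On this set, Lemma 6.1 bounds $\partial_bH_j$ and its $(a,b)$-gradient by $Cj^2\min\{1,4^j/p\}\,m_j(y)$. As $\mathcal C_b^\mu$ is a Banach algebra with a translation invariant norm,
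$$\|E_j\|\le\int\|e_{j,y}\|_\mu\,dy\le Cj^22^{-j(\gamma-\mu)}\min\{1,4^j/p\}.$$
The sum over $j$ tends to $0$ as $p\to\infty$, by dominated convergence.

**Conclusion.** Take $p$ so large that $E=\sum_jE_j$ has norm at most $1/2$. Apply $R_p$ to (6.3) and use (2.3). Since $\Phi_n*u\to u$ boundedly and pointwise, letting $n\to\infty$ gives $Gu=R_p(u+Eu)$. Hence $R_p=G(1+E)^{-1}$ on $\mathcal C_b^\mu$, and Step 1 proves the assertion. ∎

**Proof of Theorem 4.1.** We use $f=R_p(pf-g)$ with $g=A_ef$. Proposition 6.2 with $\mu=0$ gives
$$|\Delta_h^kR_pu(x)|\le C|h|^{s(x)}\|u\|_\infty$$
for bounded continuous $u$. The functional $u\mapsto\Delta_h^kR_pu(x)$ is a finite signed measure, so this inequality bounds its total variation. It therefore holds for all bounded Borel $u$. The choice $s\equiv\alpha_L/2$ shows that $f$ is continuous, and part 1 follows.

For part 2, put $\mu_i=\min\{i\alpha_L,\lambda\}$. Since $\mu_{i+1}\le\alpha(\cdot)+\mu_i$, the proposition and (2.1) give $\|f\|_{\mu_{i+1}}\le C(\|f\|_{\mu_i}+\|g\|_\lambda)$. After finitely many steps, $\|f\|_\lambda\le C(\|f\|_\infty+\|g\|_\lambda)$. A last application with $\mu=\lambda$ completes the proof. ∎
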